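# A short proof of the Geiss–Leclerc–Schröer theorems on start modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Leclerc and Schröer attached to a Dynkin quiver $Q$ a module $I_Q$ over its preprojective algebra. They proved that it is rigid, computed its endomorphism algebra, and identified its summands with generalized minors. We give short proofs of all three statements. Rigidity follows from two observations: the graded space $\operatorname{Ext}^1(I_Q,I_Q)$ vanishes in degrees $d\ge 0$ by Yoneda's lemma, and a trace pairing makes degree $d$ dual to degree $-1-d$.

## 1. The theorems

Let $k$ be any field, $D=\operatorname{Hom}_k(-,k)$, and $Q$ a connected quiver of type $A$, $D$ or $E$. Modules are finite-dimensional left modules, and paths are composed from right to left.

The double quiver has a reversed arrow $a^*$ for each arrow $a$ of $Q$. Put $a^{**}=a$, $\varepsilon(a)=1$ and $\varepsilon(a^*)=-1$. The *preprojective algebra* $\Lambda$ is the path algebra of the double quiver modulo the relation $\sum_c\varepsilon(c)\,c^*c=0$.

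**Gradings.** The quiver $\mathbb ZQ$ has vertices $(n,q)\in\mathbb Z\times Q_0$. Each arrow $a\colon p\to q$ of $Q$ contributes an infinite path, which we call a *zigzag*:
$$\cdots\to(n+1,p)\xrightarrow{a}(n,q)\xrightarrow{a^*}(n,p)\xrightarrow{a}(n-1,q)\to\cdots$$
Put $\tau(n,q)=(n+1,q)$. Let $\tilde\Lambda$ be the path category of $\mathbb ZQ$ modulo the lifts of the preprojective relation, the mesh relations.

We say that a linear map has *degree $d$* if it lowers $n$ by $d$. A $\tilde\Lambda$-module is then a graded $\Lambda$-module, with $M_q=\bigoplus_nM(n,q)$, on which $a$ has degree $1$ and $a^*$ has degree $0$. The push-down functor forgets the grading.

**The Auslander category.** The statement of the theorems uses the classical description of $kQ$-modules [Ga, Ha]. There are integers $n_q\ge0$ such that the full subcategory $\Gamma\subset\tilde\Lambda$ on the vertices $(n,q)$ with $0\le n\le n_q$ is equivalent to the category of indecomposable $kQ$-modules. Its quiver $A_Q$ is the Auslander–Reiten quiver, with translation $\tau$. Its number of vertices, $r$, is the number of positive roots.

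The vertices $(0,q)$ are the injective modules. The vertices $(n_q,q)$ are the projective modules, and they are the images of the injective vertices under an automorphism of $\mathbb ZQ$ commuting with $\tau$. Since no arrow raises $n$, it follows that no arrow leaves the set
$$H=\{(n,q):n\le n_q\}.$$
Consequently, a path that starts in $H$ and ends in $\Gamma$ lies entirely in $\Gamma$.

**The start module.** For $x\in\Gamma$, let $I_x$ be the module $D\Gamma(-,x)$, extended by zero to $\tilde\Lambda$. An arrow $c$ acts by $(c\xi)(\pi)=\xi(\pi c)$. The *start module* is $I_Q=\bigoplus_{x\in\Gamma}I_x$, with the grading forgotten.

For $d\ge0$ and $x,y\in\Gamma$, put $\mathcal E_d(x,y)=\Gamma(\tau^dx,y)$, read as $0$ if $\tau^dx\notin\Gamma$. The direct sum $\mathcal E$ of these spaces is an algebra under
$$\psi\cdot\phi=\psi\circ\tau^e\phi\in\mathcal E_{d+e}(x,w)\qquad\bigl(\phi\in\mathcal E_d(x,y),\ \psi\in\mathcal E_e(y,w)\bigr).$$

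**Theorem 1** ([GLS, Theorem 1]). *We have $\operatorname{Ext}^1_\Lambda(I_Q,I_Q)=0$ and $\operatorname{End}_\Lambda(I_Q)^{\mathrm{op}}\cong\mathcal E$. The Gabriel quiver of this algebra is $A_Q$ with one extra arrow $x\to\tau x$ for each non-projective vertex $x$.*

Now let $k=\mathbb C$. Let $G$ be the simply connected simple group of the same type as $Q$, with maximal unipotent subgroup $N$, fundamental weights $\varpi_q$ and simple reflections $s_q$. A rigid $\Lambda$-module $M$ labels an element $\rho_M$ of the dual semicanonical basis of $\mathbb C[N]$. Section 4 recalls the definitions of $\rho_M$ and of the generalized minors $\Delta$.

Number the vertices of $\Gamma$ as $x(1),\dots,x(r)$ so that every arrow lowers the index, and let $i_l\in Q_0$ be the second coordinate of $x(l)$. The words $\mathbf i=(i_1,\dots,i_r)$ so obtained are exactly the reduced words for the longest element $w_0$ that are adapted to $Q$ [Bé].

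**Theorem 2** ([GLS, Theorem 2]). *For $1\le j\le r$, the function $\rho_{I_{x(j)}}$ is the restriction to $N$ of $\Delta_{\varpi_{i_j},\,s_{i_r}\cdots s_{i_j}(\varpi_{i_j})}$.*

In [GLS] this minor is written $\Delta(\theta(j),\mathbf i)$. There the product of reflections continues to the right, stopping just before the previous occurrence of the letter $i_j$; if there is none, the product is $w_0$. The extra reflections fix $\varpi_{i_j}$, so the minor is the same.

## 2. Earlier proofs, and what is new

The original proof of rigidity first computes the endomorphism algebra. It then applies Crawley-Boevey's formula [CB],
$$\dim\operatorname{Ext}^1_\Lambda(M,M)=2\dim\operatorname{End}_\Lambda(M)-2\langle\underline{\dim}\,M,\underline{\dim}\,M\rangle,$$
and evaluates both terms as multiple sums involving the Coxeter transformation. The original proof of Theorem 2 relies on a separate paper [GLS3], which realizes the action of the whole Lie algebra on a fundamental representation through submodules of an injective $\Lambda$-module.

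Several other approaches are known, most of them in greater generality.

- Geiss, Leclerc and Schröer [GLS4] treat acyclic quivers, using results on lifting $kQ$-homomorphisms to $\Lambda$-homomorphisms.
- Buan, Iyama, Reiten and Scott [BIRS] treat all reduced words, using tilting ideals over completed preprojective algebras of non-Dynkin type.
- Amiot [Am] and Iyama–Oppermann [IO] obtain a cluster-tilting module from a triangle equivalence with a generalized cluster category.
- Chan, Iyama and Marczinzik ([CIM1]; see [CIM2, §3]) work with the induced module $\Lambda\otimes_{kQ}\Lambda$.

The last description gives the shortest alternative route that I know. The endomorphism algebra comes from adjunction, and the dimension count can be compressed to a few lines. That route still rests on three theorems: the description of $\Lambda$ as a tensor algebra over $kQ$ [Ri], the Auslander–Reiten formula, and Crawley-Boevey's formula.

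The contribution of this note is two simplifications.

1. **Rigidity is proved from the definitions.** The proof uses only Yoneda's lemma and one trace identity, which is the linear algebra underlying Crawley-Boevey's formula. It needs no endomorphism algebra, dimension count, tensor algebra description, Auslander–Reiten formula, tilting theory or triangulated category.
2. **Theorem 2 is proved without [GLS3].** The textbook presentation of a highest weight module takes its place.

Several ingredients are known. The ungraded form of Lemma 4 below is in [CB] and [GLS2]. The vanishing in degrees $d\ge0$ is dual to Yamaura's argument for truncations of graded algebras [Ya]. I have not found in the literature the observation that these two facts together prove rigidity. Our computation of endomorphisms streamlines the one in [GLS], and the flag in Step 3 of Section 4 also comes from there. The link between socles and highest weight modules used in Step 1 is standard; see [Ka].

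## 3. Proof of Theorem 1

For a graded module $X$, define its shift by $X\langle d\rangle(z)=X(\tau^dz)$. Homomorphisms $X\to Y$ of degree $d$ are the $\tilde\Lambda$-homomorphisms $X\langle d\rangle\to Y$. Put
$$\operatorname{Ext}^1(X,Y)_d=\operatorname{Ext}^1_{\tilde\Lambda}(X\langle d\rangle,Y).$$
Since $\tau^{-1}H\subset H$, the module $I_y\langle d\rangle$ is supported on $H$ whenever $d\ge0$.

**Lemma 3.** *Let $x\in\Gamma$, and let $M$ be a graded module supported on $H$. Then $\operatorname{Hom}_{\tilde\Lambda}(M,I_x)\cong DM(x)$, naturally in $M$, and $\operatorname{Ext}^1_{\tilde\Lambda}(M,I_x)=0$.*

*Proof.* By Yoneda's lemma, the maps $f\colon M\to D\tilde\Lambda(-,x)$ correspond to the forms $\gamma\in DM(x)$, through $f(\xi)(\pi)=\gamma(\pi\xi)$. Every such map lands in the part of $D\tilde\Lambda(-,x)$ lying over $H$, which is $I_x$.

In an extension $0\to I_x\to E\to M\to0$, the module $E$ is also supported on $H$. Since $DE(x)\to DI_x(x)$ is onto, the identity of $I_x$ extends to $E$. So the extension splits. ∎

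**Lemma 4.** *For graded modules $X$ and $Y$,*
$$\operatorname{Ext}^1_\Lambda(X,Y)=\bigoplus_{d\in\mathbb Z}\operatorname{Ext}^1(X,Y)_d,\qquad \operatorname{Ext}^1(X,Y)_d\cong D\operatorname{Ext}^1(Y,X)_{-1-d}.$$

*Proof.* Let $C(X,Y)=\bigoplus_{c\colon p\to q}\operatorname{Hom}_k(X_p,Y_q)$, the sum running over the arrows of the double quiver. An extension of $X$ by $Y$ is the space $Y\oplus X$ with $c$ acting as $\left(\begin{smallmatrix}c&g_c\\0&c\end{smallmatrix}\right)$, where $g\in C(X,Y)$ satisfies
$$\sigma(g):=\sum_c\varepsilon(c)\,(c^*g_c+g_{c^*}c)=0.$$
Changing the linear splitting by $f\in\bigoplus_q\operatorname{Hom}_k(X_q,Y_q)$ changes $g$ by $\partial f=(cf-fc)_c$. Thus $\operatorname{Ext}^1_\Lambda(X,Y)=Z(X,Y)/B(X,Y)$, where $Z=\ker\sigma$ and $B=\operatorname{im}\partial$.

Let $C_d$ consist of those $g$ for which each $g_c$ has degree $d+\deg c$. Then $\partial$ sends maps of degree $d$ into $C_d$, and $\sigma$ sends $C_d$ to maps of degree $d+1$. So $Z/B$ is graded. Its $d$-th part classifies the graded extensions of $X\langle d\rangle$ by $Y$. This proves the first formula.

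Define a perfect pairing $C(X,Y)\times C(Y,X)\to k$ by
$$\omega(g,g')=\sum_c\varepsilon(c)\operatorname{tr}(g_{c^*}g'_c).$$
For $f\in\bigoplus_q\operatorname{Hom}_k(Y_q,X_q)$, cyclicity of the trace gives
$$\omega(g,\partial f)=\sum_c\varepsilon(c)\operatorname{tr}\bigl((g_{c^*}c-c\,g_{c^*})f\bigr)=\operatorname{tr}\bigl(\sigma(g)f\bigr),$$
where the last step replaces $c$ by $c^*$ in the second term. Hence $Z(X,Y)=B(Y,X)^\perp$. Since $\omega(g',g)=-\omega(g,g')$, also $Z(Y,X)=B(X,Y)^\perp$. So $\omega$ induces a perfect pairing between $\operatorname{Ext}^1_\Lambda(X,Y)$ and $\operatorname{Ext}^1_\Lambda(Y,X)$.

If $g\in C_d$ and $g'\in C_e$, then $g_{c^*}g'_c$ has degree $d+e+1$. Its trace therefore vanishes unless $e=-1-d$. ∎

**Rigidity.** Let $x,y\in\Gamma$. For $d\ge0$, Lemma 3 gives $\operatorname{Ext}^1(I_y,I_x)_d=0$. For $d<0$, this space is dual to $\operatorname{Ext}^1(I_x,I_y)_{-1-d}$, which vanishes because $-1-d\ge0$. Hence $\operatorname{Ext}^1_\Lambda(I_Q,I_Q)=0$.

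**Endomorphisms.** Every $\Lambda$-homomorphism $I_y\to I_x$ is a sum of homogeneous ones.

A homomorphism of negative degree kills $I_y(z)$ for each projective vertex $z$, because $I_x$ vanishes outside $H$. These spaces generate $I_y$. Indeed, any $z\in\Gamma$, viewed as a $kQ$-module, is a quotient of a direct sum of indecomposable projectives $z_m$. So $\Gamma(z,y)\to\bigoplus_m\Gamma(z_m,y)$ is injective, and its dual $\bigoplus_mI_y(z_m)\to I_y(z)$ is onto. Thus homomorphisms of negative degree are zero.

For $d\ge0$, Lemma 3 gives
$$\operatorname{Hom}_{\tilde\Lambda}(I_y\langle d\rangle,I_x)\cong DI_y(\tau^dx)=\mathcal E_d(x,y).$$
Explicitly, $\phi\in\mathcal E_d(x,y)$ corresponds to the map $\phi^\sharp$ with $(\phi^\sharp\xi)(\pi)=\xi(\phi\circ\tau^d\pi)$. For $\psi\in\mathcal E_e(y,w)$ we get
$$(\phi^\sharp\psi^\sharp\xi)(\pi)=\xi(\psi\circ\tau^e\phi\circ\tau^{d+e}\pi).$$
So $\phi^\sharp\psi^\sharp=(\psi\cdot\phi)^\sharp$. (If $\tau^{d+e}x\notin\Gamma$, both sides lie in a zero space.) Therefore $\mathcal E\cong\operatorname{End}_\Lambda(I_Q)^{\mathrm{op}}$.

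**The quiver.** The ideal $J=\operatorname{rad}\Gamma\oplus\mathcal E_{\ge1}$ is nilpotent and $\mathcal E/J=k^r$, so $J$ is the radical. In particular, the $\Lambda$-modules $I_x$ are indecomposable and pairwise non-isomorphic.

For non-projective $x$, let $t_x\in\mathcal E_1(x,\tau x)$ be the identity of $\tau x$. Every nonzero $\phi\in\mathcal E_d(x,y)$ factors as $\phi_0\cdot t_{\tau^{d-1}x}\cdots t_x$, where $\phi_0$ is $\phi$ viewed in $\mathcal E_0(\tau^dx,y)$. Hence $J^2$ equals $\operatorname{rad}^2\Gamma$ in degree $0$, equals $\bigoplus_{x,y}\operatorname{rad}\Gamma(\tau x,y)$ in degree $1$, and contains $\mathcal E_{\ge2}$. So the arrows of $A_Q$ together with the $t_x$ form a basis of $J/J^2$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### Definitions and standard facts

Let $e_q,f_q,h_q$ be the Chevalley generators and $\alpha_q$ the simple roots. Let $U$ be the enveloping algebra of $\operatorname{Lie}N$. It is generated by the $e_q$, and we write $e_q^{(b)}=e_q^b/b!$. Differentiation at the identity identifies $\mathbb C[N]$ with the graded dual of $U$.

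**Minors.** Let $u$ be a highest weight vector of the irreducible module $L(\varpi_i)$. Let $u^*$ be the linear form with $u^*(u)=1$ that vanishes on the other weight spaces. Put $\bar s_q=\exp(f_q)\exp(-e_q)\exp(f_q)$, and define $\bar w$ by multiplying along a reduced word. By definition, $\Delta_{\varpi_i,w(\varpi_i)}(g)=u^*(g\bar wu)$. Its restriction to $N$ is the form $\eta\mapsto u^*(\eta\bar wu)$ on $U$.

**The dual semicanonical basis** [Lu, GLS1]. Let $S_q$ be the simple $\Lambda$-module at $q$. Each $\Lambda$-module $M$ defines a linear form $\delta_M$ on $U$. Its value on $e_{q_1}^{(b_1)}\cdots e_{q_m}^{(b_m)}$ is the Euler characteristic of the variety of flags of submodules
$$0=V_0\subseteq\dots\subseteq V_m=M,\qquad V_l/V_{l-1}\cong S_{q_l}^{\,b_l}.$$
The basis element attached to an irreducible component of a variety of $\Lambda$-modules is $\delta_M$ for generic $M$ in that component. A rigid module has an open orbit, and the element it labels is $\rho_M=\delta_M$.

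Besides elementary properties of weights and of $\mathfrak{sl}_2$, we use two textbook facts.

**(a)** *The map $U\to DL(\varpi_i)$, $\eta\mapsto u^*(\eta\,\cdot\,)$, is onto, with kernel $e_i^2U+\sum_{q\ne i}e_qU$.*

This is the presentation of a finite-dimensional irreducible module by generators and relations [Hu, §21.4], applied to the dual module and its lowest weight vector $u^*$.

**(b)** *Fix $x\in\Gamma$, and put $b(z)=\dim\Gamma(z,x)$, with $b=0$ outside $\Gamma$. Then for $z\in\Gamma$,*
$$b(z)+b(\tau^{-1}z)-\sum_{z\to y}b(y)=\begin{cases}1&\text{if }z=x,\\0&\text{otherwise.}\end{cases}$$

This expresses the exactness of
$$0\to\Gamma(\tau^{-1}z,x)\to\bigoplus_{z\to y}\Gamma(y,x)\to\operatorname{rad}\Gamma(z,x)\to0.$$
That sequence comes from the almost split sequence starting at $z$, or from $z\to z/\operatorname{soc}z$ if $z$ is injective [ARS, Chapter V].

### The proof

Fix $j$, and put $x=x(j)$, $i=i_j$, $M=I_x$ and $w=s_{i_r}\cdots s_{i_j}$. By Theorem 1, $\rho_M=\delta_M$. Set
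$$b_l=\dim M(x(l)),\qquad\lambda_l=\varpi_i-\sum_{m\le l}b_m\alpha_{i_m}.$$
Arrows lower the index, so $b_l=0$ for $l<j$ and $\lambda_{j-1}=\varpi_i$. Since paths between vertices of $\Gamma$ stay in $\Gamma$, we also have:

**(Z)** *$\Gamma$ meets each zigzag in a subpath, along which the indices decrease.*

**Step 1: $\delta_M$ is a matrix coefficient of $L(\varpi_i)$.** The socle of $M$ is the common kernel of the arrows, so it is graded. If $z\ne x$ and $\xi\in M(z)=D\Gamma(z,x)$ is killed by all arrows, then $\xi$ vanishes on every path from $z$ to $x$, so $\xi=0$. Thus
$$\operatorname{soc}M=M(x)\cong S_i.$$
In particular, $M$ has no submodule isomorphic to $S_i^2$, or to $S_q$ with $q\ne i$. So $\delta_M$ vanishes on the kernel in (a). Hence there is a unique $v\in L(\varpi_i)$ with $\delta_M(\eta)=u^*(\eta v)$ for all $\eta\in U$. Since $\delta_M$ vanishes outside the weight $\sum_lb_l\alpha_{i_l}$, the vector $v$ lies in the weight space of $\lambda_r$.

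**Step 2: $\lambda_r=w(\varpi_i)$.** Let $l\ge j$ and $q=i_l$. Sum (b) over $z=x(l),\tau^{-1}x(l),\dots,(0,q)$. By (Z), these are the vertices $x(m)$ with $m\le l$ and $i_m=q$. Again by (Z), the heads in $\Gamma$ of the arrows leaving them are the $x(m)$ with $m<l$ and $i_m$ adjacent to $q$, each occurring once. Writing $\sim$ for adjacency, we obtain
$$b_l+2\sum_{m<l,\ i_m=q}b_m-\sum_{m<l,\ i_m\sim q}b_m=\varpi_i(h_q).$$
This says that $b_l=\lambda_{l-1}(h_{i_l})$. Therefore $\lambda_l=s_{i_l}(\lambda_{l-1})$ for all $l\ge j$, and $\lambda_r=w(\varpi_i)$. This weight space is one-dimensional, so $v=\kappa\,\bar wu$ for some $\kappa\in\mathbb C$.

**Step 3: $\kappa=1$.** Put $u_{j-1}=u$ and $u_l=\bar s_{i_l}u_{l-1}$. Then $u_l$ has weight $\lambda_l$, and $u_r=\bar wu$. Since $\lambda_{l-1}(h_{i_l})=b_l\ge0$, the vector $\lambda_{l-1}+\alpha_{i_l}$ is longer than $\varpi_i$, so it is not a weight of $L(\varpi_i)$. Hence $e_{i_l}u_{l-1}=0$, and $\mathfrak{sl}_2$-theory gives $u_l=f_{i_l}^{(b_l)}u_{l-1}$ and $e_{i_l}^{(b_l)}u_l=u_{l-1}$. It follows that
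$$\kappa=\delta_M\bigl(e_{i_j}^{(b_j)}\cdots e_{i_r}^{(b_r)}\bigr).$$
This is the Euler characteristic of the variety of flags $0=V_{j-1}\subseteq\dots\subseteq V_r=M$ with $V_l/V_{l-1}\cong S_{i_l}^{\,b_l}$. One such flag is $F_l=\bigoplus_{m\le l}M(x(m))$. We show that it is the only one.

Suppose that $V_{l-1}=F_{l-1}$, and let $\xi\in V_l$ lie at the vertex $i_l$ of $Q$. Every arrow sends $\xi$ into the graded submodule $F_{l-1}$. The same therefore holds for each homogeneous component $\xi_m\in M(x(m))$, where $i_m=i_l$.

If $m>l$, then by (Z) every arrow leaving $x(m)$ ends at a vertex of index greater than $l$. So all arrows kill $\xi_m$, and $\xi_m=0$ by Step 1, because $m\ne j$. Thus $V_l\subseteq F_l$, and equality holds by dimension.

By induction the variety is a single point, so $\kappa=1$. Hence $\rho_M(\eta)=u^*(\eta\bar wu)$ for all $\eta\in U$, which is Theorem 2. ∎

## References

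[Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1997.

[Bé] R. Bédard, *On commutation classes of reduced words in Weyl groups*, European J. Combin. 20 (1999).

[BIRS] A. B. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009).

[CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000).

[CIM1] A. Chan, O. Iyama, R. Marczinzik, *Total preprojective algebras*, preprint.

[CIM2] A. Chan, O. Iyama, R. Marczinzik, *Preprojective algebras and generalisations: A short survey*, arXiv:2606.25694.

[Ga] P. Gabriel, *Auslander–Reiten sequences and representation-finite algebras*, in Lecture Notes in Math. 831, Springer, 1980.

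[GLS] C. Geiss, B. Leclerc, J. Schröer, *Auslander algebras and initial seeds for cluster algebras*, J. London Math. Soc. 75 (2007); arXiv:math/0506405.

[GLS1] C. Geiss, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras*, Ann. Sci. École Norm. Sup. 38 (2005).

[GLS2] C. Geiss, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras II: a multiplication formula*, Compos. Math. 143 (2007).

[GLS3] C. Geiss, B. Leclerc, J. Schröer, *Verma modules and preprojective algebras*, Nagoya Math. J. 182 (2006).

[GLS4] C. Geiss, B. Leclerc, J. Schröer, *Cluster algebra structures and semicanonical bases for unipotent groups*, arXiv:math/0703039.

[Ha] D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge University Press, 1988.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

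[IO] O. Iyama, S. Oppermann, *Stable categories of higher preprojective algebras*, arXiv:0912.3412.

[Ka] J. Kamnitzer, *Perfect bases in representation theory: three mountains and their springs*, arXiv:2201.02289.

[Lu] G. Lusztig, *Semicanonical bases arising from enveloping algebras*, Adv. Math. 151 (2000).

[Ri] C. M. Ringel, *The preprojective algebra of a quiver*, in Algebras and Modules II, CMS Conf. Proc. 24, 1998.

[Ya] K. Yamaura, *Realizing stable categories as derived categories*, arXiv:1201.5487.
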